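\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\begin{center}
{\LARGE Wythoff figures inscribed in a conic: classification and elliptic hypergeometric solution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Atkinson showed that the Gosset-Elte figures $k_{i,j}$ can be inscribed in a conic so that every octahedral cell has a centre, with a canonical set of vertices placed freely.
We pose this problem for an arbitrary Coxeter tree with one ringed node, and determine exactly when it is solvable.
The answer includes all stars, with any number of arms, and a family with two adjacent branch nodes.
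Among the new cases are the 24-cell and the regular honeycombs $\{3,3,4,3\}$ and $\{3,4,3,3\}$.
Every case carries a faithful birational action of its Coxeter group.
On the root lattices $D_4$, $D_5$, $E_6$ and $E_7$ the figure has twelve parameters, and we obtain the generic figure in closed form, as a ratio of elliptic hypergeometric integrals.

\section{Introduction}
The discrete Schwarzian KP equation is a relation between six points of a projective line, attached to the vertices of an octahedron \cite{KS,Dol,ABS}.
Its interpretation on a conic is the following.

\begin{lemma}[see \cite{A15,A17}]\label{basic}
Let $\{x_{12},x_{34}\}$, $\{x_{13},x_{24}\}$, $\{x_{14},x_{23}\}$ be disjoint pairs of points on a rationally parameterised conic.
The three secants are concurrent if and only if a M\"obius involution exchanges the points of each pair, and this is equivalent to either of the equations
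\begin{equation}\label{mr}
\frac{(x_{12}-x_{24})(x_{13}-x_{23})(x_{14}-x_{34})}{(x_{12}-x_{23})(x_{14}-x_{24})(x_{13}-x_{34})}=1,
\qquad
\begin{vmatrix}
x_{12}x_{34}&x_{12}+x_{34}&1\\
x_{13}x_{24}&x_{13}+x_{24}&1\\
x_{14}x_{23}&x_{14}+x_{23}&1
\end{vmatrix}=0.
\end{equation}
\end{lemma}

The octahedron is then said to have a \emph{centre}.
We write $F(x;a,a';b,b')$ for the image of $x$ under the involution with orbits $\{a,a'\}$ and $\{b,b'\}$.
This map is regular wherever the two orbits are disjoint, and
\begin{equation}\label{Finf}
F(\infty;a,a';b,b')=\frac{aa'-bb'}{a+a'-b-b'}.
\end{equation}

Consistency of (\ref{mr}) on lattices of type $A$ is well understood \cite{Dol,ABS,AGGR}, and on the $A_3$ lattice there is an explicit solution \cite{ATM}.
Atkinson \cite{A15} extended the consistency to T-shaped Coxeter graphs ringed at the end of an arm, and related it to Coble's group.
He deduced that a Gosset-Elte figure $k_{i,j}$ inscribed in a conic, with centred cells, is determined by $k+1+(i+1)(j+1)$ freely chosen vertices \cite[Proposition 4.3]{A17}.
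To our knowledge these are the most general domains on which consistency has been proved.
Coxeter groups with other graphs have birational representations of a different origin, for instance \cite{TT,AY}.

Section \ref{trees} defines a canonical determining set for every ringed tree.
The main result, Theorem \ref{main}, is that this set can be chosen freely if and only if
\begin{quote}
the tree, rooted at its ring, branches at most once; or it branches at exactly two nodes, these are adjacent, and the one nearer the ring has two children.
\end{quote}
Atkinson's figures are the case of a single branching into two.
His proof checks the relations of a birational group in which every generator but one is a permutation, a feature that is lost here.
We keep his idea of reducing to a few small polytopes, but carry it out in Section \ref{descent} by descent, in the spirit of the diamond lemma and of combinatorial Morse theory \cite{BB}.
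This calls for two new incidence theorems, proved in Section \ref{pascal}.
The resulting groups are described in Section \ref{group}.

The explicit solution in \cite{A17} is the general one when $(i,j)=(2,1)$, which covers the $E_8$ lattice $5_{2,1}$.
Section \ref{elliptic} gives the generic solution for the tessellations $3_{3,1}$ and $2_{2,2}$, and for two of the new ones.
It uses Spiridonov's integral \cite{Sp} and the Casoratian of Rains and Spiridonov \cite{RS}.
That this integral satisfies Hirota equations on the octahedra of the $E_7$ lattice is known \cite{No}, as is the passage from three-term linear relations to (\ref{mr}) \cite{Dol}.
What we add is that every generic figure arises in this way.

\section{Ringed trees}\label{trees}
We work over $\mathbb C$; \emph{generic} means outside countably many proper subvarieties.
Standard facts on Coxeter groups are taken from \cite{Hu}.

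Let $T$ be a finite tree with a ringed node $o$, regarded as its root.
A \emph{branch node} is a node with at least two children, and $A(b)$ is the set of strict ancestors of $b$.
On the real vector space with basis $\omega$ and $\alpha_s$, $s\in T$, take a symmetric form with $(\omega,\alpha_s)=-\delta_{so}$, and with $(\alpha_s,\alpha_t)=2,-1,0$ for equal, adjacent and other nodes respectively.
The nodes act by $s(v)=v-(v,\alpha_s)\alpha_s$ and generate the Coxeter group $W$.
For $J\subseteq T$, let $W_J$ be the subgroup generated by $J$, and put $\alpha_J=\sum_{s\in J}\alpha_s$.

The \emph{vertices} are the elements of $X=X(T)=W\omega$.
When $W$ is finite or affine they are the vertices of Wythoff's polytope or tessellation.
The stabiliser of $\omega$ is $P=W_{T\setminus o}$.
Write $u\le v$ if $v-u$ is a non-negative combination of the $\alpha_s$.
Then $\omega$ is the least vertex, and each vertex has finitely many below it.
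A \emph{rooted subtree} is a connected set $J$ containing $o$, or the empty set; it gives a vertex $v_J=\omega+\alpha_J$.
We abbreviate $v_{A(b)}$ to $v_b$.

A \emph{fork} is a set $K=A(b)\cup\{b,c,c'\}$, where $c,c'$ are distinct children of $b$.
The face $W_K\omega$ is a cross-polytope.
Three of its axes form the octahedron $O_K=W_{\{b,c,c'\}}v_b$, whose opposite pairs are
\[
v_b+\{0,\,2\alpha_b+\alpha_c+\alpha_{c'}\},\quad
v_b+\{\alpha_b,\,\alpha_b+\alpha_c+\alpha_{c'}\},\quad
v_b+\{\alpha_b+\alpha_c,\,\alpha_b+\alpha_{c'}\}.
\]

\begin{definition}
The \emph{cells} are the sets $wO_K$, with $w\in W$ and $K$ a fork.
A \emph{figure} is a map $y:X\to\mathbb P^1$ that takes the opposite pairs of each cell to three disjoint pairs satisfying (\ref{mr}).
\end{definition}

Adjacent vertices of a cell differ by a root, so they are comparable.
A maximal vertex of a cell therefore exceeds its four neighbours, and hence also its opposite.
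We call it the \emph{top} of the cell.

\begin{definition}
The \emph{determining set} $D=D(T)$ consists of the vertices that are not the top of any cell.
The tree is \emph{free} if generic values on $D$ extend to a figure.
\end{definition}

The set $D$ is not assumed finite.
For $k_{i,j}$ it is the compound simplex of \cite{A17}, as Proposition \ref{generators} will show.

Choose for each $v\notin D$ one cell with top $v$.
Starting from indeterminates on $D$ and applying $F$ on the chosen cells, we obtain rational functions $Y_v$, $v\in X$.
To see that they are defined, use the ambient figure of \cite{A17},
\begin{equation}\label{ambient}
\textstyle\omega+\sum n_s\alpha_s\longmapsto\prod z_s^{n_s},
\end{equation}
with generic $z_s$.
It is injective, and the three opposite pairs of a cell have equal products.
By induction, $Y_v$ is defined and specialises to $y_v$ for every figure $y$, in particular for (\ref{ambient}).
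So the $Y_v$ are distinct, and every figure is determined by its values on $D$.
The tree is free exactly when $Y$ satisfies (\ref{mr}) on all cells.

\begin{definition}\label{adm}
The tree $T$ is \emph{admissible} if it has at most one branch node, or if it has exactly two, $a$ and $b$, where $b$ is a child of $a$, and $a$ has exactly two children.
\end{definition}

A connected subset $I\subseteq T$ will always be ringed at its node $b$ nearest to $o$.
Since $(v_b,\alpha_s)=-\delta_{sb}$ for $s\in I$, each set $wW_Iv_b$ is a copy of $X(I)$ whose cells are cells of $X$.
We call it a \emph{section} of type $I$.
If $w$ is taken shortest in $wW_I$, the map from $X(I)$ to the section is increasing, so it sends tops to tops.

Let $R_n$, $n\ge4$, be the graph $D_n$ ringed at the second node from the end of its long arm, so that $X(R_n)$ is the root polytope.
Thus $R_4$ is the 24-cell and $R_5$ the rectified five-dimensional cross-polytope.
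The \emph{elementary} trees are the forks, $0_{2,1}$ (a ring with arms of lengths two and one), $R_4$ and $R_5$.

\section{Descent}\label{descent}
Fix a vertex $v=w\omega$, with $w$ shortest in $wP$; that is, $w\alpha_s>0$ for $s\ne o$.
Call two cells with top $v$ \emph{linked} if they are joined by a chain of cells with top $v$ in which consecutive members are cells of a common section of elementary type.

Let $K=A(b)\cup\{b,c,c'\}$ be a fork.
List the ancestors of $b$ in order as $s_1=o,\dots,s_d$, and put $g_b=s_1\cdots s_d$.
Then $g_bv_b=\omega$ and $g_b\alpha_b=\beta$, where $\beta=\alpha_{A(b)}+\alpha_b$, while $g_b$ fixes $\alpha_s$ for every strict descendant $s$ of $b$.
The cell $C_K=g_bO_K$ therefore contains $\omega$, and the neighbours of $\omega$ in it are $\omega+\gamma$ with
\[
\gamma\in\Sigma_K=\{\beta,\ \beta+\alpha_c,\ \beta+\alpha_{c'},\ \alpha_K\}.
\]
The stabiliser of a cell is transitive on its vertices, so the cells through $v$ are the $wpC_K$ with $p\in P$.
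Such a cell has top $v$ exactly when $wp\gamma<0$ for all $\gamma\in\Sigma_K$.
For $p=1$ this says just that $w\alpha_K<0$.

\begin{lemma}\label{lower}
If $wpC_K$ has top $v$, then so does $wC_K$.
If $T$ is admissible, any two cells with top $v$ are linked.
\end{lemma}

\begin{proof}
We show by induction on the length of $p$ that $wC_K$ has top $v$ and, for admissible $T$, is linked to $wpC_K$.
Let $p\ne1$, and write $p=p'p''$ with $p''\in W_{K\setminus o}$ and $p'$ shortest in its coset.

Suppose $p''\neq1$.
The vertices of the cross-polytope $W_K\omega$ are ordered as
\begin{equation}\label{chain}
\omega<\dots<\omega+\beta<\ \omega+\beta+\alpha_c,\ \omega+\beta+\alpha_{c'}\ <\omega+\alpha_K<\cdots,
\end{equation}
with opposite vertices placed symmetrically.
Every axis but the middle one has an end $\ge\omega+\alpha_K$.
The square $\omega+p''\Sigma_K$ consists of two axes, so $\gamma\ge\alpha_K$ for some $\gamma\in p''\Sigma_K$.
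For $\gamma'\in\Sigma_K$, the difference $\gamma-\gamma'$ is then a non-negative combination of the $\alpha_s$ with $s\in K\setminus o$, and $wp'$ keeps these roots positive.
Hence $wp'\gamma'\le wp'\gamma<0$, and $wp'C_K$ has top $v$.
Both it and $wpC_K$ are cells of the section $wp'W_K\omega$.

Suppose $p''=1$.
Choose a node $s$ such that $ps$ is shorter than $p$.
Then $s\notin K$ and $wp\alpha_s<0$.
For $\gamma\in\Sigma_K$ we have $(\gamma,\alpha_s)\le0$, so
\[
wps\gamma=wp\gamma-(\gamma,\alpha_s)\,wp\alpha_s\le wp\gamma<0,
\]
and $wpsC_K$ has top $v$.
To link the two cells, compare $C_K$ with $sC_K$.
\begin{itemize}
\item If the parent of $s$ is not in $K$, they are equal.
\item If the parent is $b$, $c$ or $c'$, then $s$ commutes with $g_b$. Both are cells of $g_bW_Iv_b$ with $I=\{b,c,c',s\}$, which has type $R_4$ or $0_{2,1}$.
\item If the parent is $a\in A(b)$, then $a$ is a branch node, and admissibility makes it the parent of $b$. Now $g_b=g_aa$, and $s$ commutes with $g_a$. Both are cells of $g_aW_Iv_a$ with $I=\{a,s,b,c,c'\}$, which has type $R_5$.
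\end{itemize}
This completes the induction.

It remains to link $wC_K$ and $wC_{K'}$ when both have top $v$.
If the forks branch at different nodes, then $C_K$ and $C_{K'}$ are cells of a section of type $R_5$, as in the last item.
If they branch at the same node $b$ and share a child of $b$, they are cells of a section of type $R_4$.
Otherwise they use disjoint pairs of children $\{c,c'\}$ and $\{e,e'\}$.
Let $h$ be the height of a root, and choose labels so that $h(w\alpha_c)\le h(w\alpha_{c'})$ and $h(w\alpha_e)\le h(w\alpha_{e'})$.
The fork $K''$ that uses $c$ and $e$ satisfies
\[
2h(w\alpha_{K''})\le h(w\alpha_K)+h(w\alpha_{K'})<0.
\]
So $wC_{K''}$ has top $v$, and it is linked to both cells.
\end{proof}

\begin{coro}\label{D}
For any ringed tree $T$:
\begin{itemize}
\item[(i)] If $w$ is shortest in $wP$, then $w\omega\in D$ if and only if $w\alpha_K>0$ for every fork $K$.
\item[(ii)] $v_J\in D$ for every rooted subtree $J$.
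\item[(iii)] If $T$ is free, so is every connected $I\subseteq T$.
\end{itemize}
\end{coro}

\begin{proof}
Part (i) follows from the first assertion of Lemma \ref{lower}.
Let $N(w)$ denote the set of positive roots that $w$ makes negative.
Then $w$ is shortest in $wP$ exactly when every member of $N(w)$ involves $\alpha_o$.

For (ii), list $J$ as $s_1,\dots,s_m$, each node after its parent, so that $v_J=w\omega$ with $w=s_m\cdots s_1$.
The members of $N(w)$ are $s_1\cdots s_{n-1}\alpha_{s_n}=\alpha_{A(s_n)}+\alpha_{s_n}$.
They all involve $\alpha_o$, and none is an $\alpha_K$.

For (iii), it suffices to show that the section $W_Iv_b$ embeds $D(I)$ in $D(T)$.
Let $w'\in W_I$ be the shortest representative of a member of $D(I)$.
Its image is $w\omega$ with $w=w'g_b^{-1}$, and
\[
N(w)\subseteq N(g_b^{-1})\cup g_bN(w').
\]
The first set is as in (ii).
The second consists of roots $\gamma+n\alpha_{A(b)}$, where $\gamma\in N(w')$ has coefficient $n\ge1$ at $\alpha_b$.
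Such a root involves $\alpha_o$.
It equals some $\alpha_K$ only if $\gamma$ is the sum over a fork of $I$, which (i) excludes.
\end{proof}

\begin{prop}\label{reduce}
An admissible tree whose elementary subtrees are free is itself free.
\end{prop}

\begin{proof}
Suppose inductively that $Y$ satisfies (\ref{mr}) on all cells whose top is below $v$.
Each cell with top $v$ proposes a value at $v$.
Take two such cells in a common section of elementary type $I$.
The values below $v$ in $X(I)$ are distinct, and by hypothesis they are obtained from those on $D(I)$ by the recursion for $I$.
Because $I$ is free, the two proposals are the same rational function of the values on $D(I)$.
Lemma \ref{lower} now shows that all proposals agree.
\end{proof}

\section{Two further extensions of Pascal's hexagon}\label{pascal}
Forks are free.
Indeed, by (\ref{chain}), $D$ consists of two whole axes and one end of each other axis, and the involution determined by the two whole axes supplies the missing ends.

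The vertices of $0_{2,1}$ are the pairs from $\{1,\dots,5\}$, and $D$ omits $34$, $35$ and $45$.
Its freeness is the extension of Pascal's theorem in \cite[Proposition 3.1]{A17}.
Proposition \ref{reduce} thus already recovers the freeness of every $k_{i,j}$.

For $R_n$, write $ab$ for the root $e_a+e_b$, where the indices are signed, $e_{\bar a}=-e_a$, and $|a|\neq|b|$.
The least vertex is $12$, and a vertex rises when an index moves to the right in $1,\dots,n,\bar n,\dots,\bar1$, except that $n$ and $\bar n$ are incomparable.
There are two kinds of cell: the six pairs from four indices of distinct absolute values, and the sets $\{ab,a\bar b,ac,a\bar c,ad,a\bar d\}$.

By the cells of the second kind, a figure has involutions $\sigma_a$ with $\sigma_a(y_{ab})=y_{a\bar b}$ for all $b$.
Put
\[
\sigma=\sigma_1\times\sigma_2,\qquad p_c=(y_{1c},y_{2c}),\qquad \pi(x,x')=F(y_{12};y_{13},x';y_{23},x).
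\]
The cell on the indices $1,2,3,c$ gives $y_{3c}=\pi(p_c)$, and hence
\begin{equation}\label{intertwine}
\pi(\sigma(p_c))=\sigma_3(\pi(p_c)),\qquad |c|\ge4.
\end{equation}
By (\ref{Finf}), the points of indeterminacy of $\pi$ on $\mathbb P^1\times\mathbb P^1$ are $p_3$ and $(y_{12},y_{12})$.
If $\sigma_1,\sigma_2$ are generic, $\sigma$ does not preserve this pair of points, and so
\begin{equation}\label{nomob}
\pi\circ\sigma\ne M\circ\pi\quad\text{for every M\"obius transformation $M$.}
\end{equation}

\begin{prop}\label{Rn}
The trees $R_5$ and $R_4$ are free, with $11$ and $10$ parameters respectively.
The tree $R_n$ is not free for $n\ge6$.
\end{prop}

\begin{proof}
\emph{The case $n=5$.}
A vertex $cd$ with $|c|,|d|\ge3$ is the top of the cell on $1,2,c,d$.
The vertices $c\bar1$, $c\bar2$, $1\bar3$ and $2\bar3$ are tops of cells of the second kind.
With Corollary \ref{D}(ii), this shows that the values on $D$ are
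\begin{equation}\label{eleven}
y_{12},\quad p_3,\ p_4,\ p_5,\ p_{\bar5},\ p_{\bar4}.
\end{equation}
We construct a figure in which these eleven values are independent, inside a generic figure on $1_{2,2}$.

The vertices of $1_{2,2}$ are the roots of $E_6$.
The twenty neighbours of $\omega$ form a section of type $0_{2,2}$.
They are labelled by triples $L\subset\{1,\dots,6\}$, with inner products $|L\cap L'|-1$, and are permuted by $P=S_6$.
The cells through $\omega$ are those spanned by $\omega$ and a square $\{abc,ab'c,abc',ab'c'\}$.

The root $\omega$ and the twelve triples containing exactly one of $5,6$ generate a root system $D_5$.
In it $\omega$ is $12$, the triples containing $5$ are the $1c$, and those containing $6$ are the $2c$, where $|c|\ge3$.
Both kinds of cell of $R_5$ through $\omega$ have squares of the form just described.
Since $W(D_5)$ is transitive on its roots, every cell of $R_5$ is a cell of $1_{2,2}$.
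We may take $13$ and $23$ to be the triples $125$ and $126$, and then (\ref{eleven}) becomes
\[
y_\omega,\quad y_{125},\quad y_{126},\quad y_{lm5},\quad y_{lm6},\qquad l\in\{1,2\},\ m\in\{3,4\}.
\]

In a generic figure on $1_{2,2}$, the values at $\omega$, at a triple, and at its nine neighbouring triples are independent, by Corollary \ref{D}(ii) and the symmetry $P$.
For the triple $125$ they are
\[
y_\omega,\quad y_{125},\quad y_{126},\quad y_{lm5},\quad y_{l56},\quad y_{12m}.
\]
The two lists are related by $y_{lm6}=F(y_{125};y_{126},y_{lm5};y_{l56},y_{12m})$.
Normalise $y_{125}=\infty$ and $y_{126}=0$, and put $A_l=1/y_{l56}$, $B_m=1/y_{12m}$.
Then (\ref{Finf}) gives
\[
1/y_{lm6}=A_l+B_m-y_{lm5}A_lB_m.
\]
The Jacobian of these four functions with respect to $A_1,A_2,B_3,B_4$ is a polynomial in the $y_{lm5}$.
It reduces to $\pm y_{135}(A_1-B_3)$ when the other three vanish, so it is not zero.
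The values (\ref{eleven}) are therefore independent.

\emph{The case $n=4$.}
The vertices $cd$ with $|c|,|d|\ge3$, and $4\bar2$, $\bar4\bar2$, $\bar3\bar2$, are tops of cells of the first kind.
The vertices $c\bar1$ and $1\bar2$ are tops of cells of the second kind.
The remaining values are the nine entries of $y_{12},p_3,p_4,p_{\bar4},p_{\bar3}$, together with $y_{3\bar2}$.

Restrict a generic figure on $R_5$ to $R_4$.
The nine values determine $\sigma$, so together with $p_5$ they determine (\ref{eleven}), and these eleven quantities are independent coordinates.
Suppose $y_{3\bar2}$ did not depend on $p_5$.
Then neither would $\sigma_3$, whose orbits include $\{y_{32},y_{3\bar2}\}$ and $\{\pi(p_4),\pi(p_{\bar4})\}$.
Equation (\ref{intertwine}) with $c=5$ would contradict (\ref{nomob}).
So the ten values are independent.

\emph{The case $n\ge6$.}
By Corollary \ref{D}(ii), the values on $D$ include $y_{12}$, $p_3,\dots,p_n$, $p_{\bar n}$ and $p_{\overline{n-1}}$.
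The maps $\pi$, $\sigma$ and $\sigma_3$ are determined by these without the use of $p_4$.
If the tree were free, (\ref{intertwine}) with $c=4$ would contradict (\ref{nomob}).
\end{proof}

\section{Wythoff figures inscribed in a conic}\label{classification}

\begin{thm}\label{main}
Let $T$ be a finite ringed tree, and place the vertices of its determining set at generic points of a conic.
They extend to an inscribed figure in which every cell has a centre if, and only if, $T$ is admissible.
The extension is then unique, and its vertices are distinct and depend rationally on the given points.
\end{thm}

The necessity requires two more obstructions, and both come from the next lemma.
Let $G$ be a connected simple graph with $N$ nodes, all of degree six.
Place a variable on each half-edge, and relate the two variables on each edge by a fixed M\"obius transformation.
At each node, arrange the six variables in three pairs and impose (\ref{mr}).
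This is a system of $N$ equations in $3N$ unknowns.

\begin{lemma}\label{graph}
Suppose $G$ has an induced cycle $Z$ such that $G-Z$ is connected, and such that at some node $a\in Z$ the two half-edges of $Z$ are not paired.
Then no manifold of solutions of dimension $2N+1$ passes through a solution with six distinct values at each node.
\end{lemma}

\begin{proof}
Let $H_z=0$ be the determinant equation at the node $z$.
In a coordinate in which its pairs are $\pm x_1,\pm x_2,\pm x_3$, the derivative of $H_z$ with respect to $x_1$, at fixed values of the other five variables, is $\pm(x_2^2-x_3^2)$.
So all six partial derivatives are non-zero near the given solution.
By eliminating along a spanning tree, any $N-1$ of the equations define a manifold of dimension $2N+1$.

If the lemma fails, these manifolds coincide locally.
On this common manifold the $dH_z$ satisfy a linear relation with non-zero coefficients.
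Each unknown occurs in just two equations, so comparison of coefficients around $Z$ gives
\begin{equation}\label{balance}
\prod_{z\in Z}\frac{\partial_{\rm in}H_z}{\partial_{\rm out}H_z}=\pm1,
\end{equation}
where the derivatives refer to the edges of $Z$ entering and leaving $z$.

One of the pairs at $a$ contains no half-edge of $Z$, and both its edges lead into $G-Z$.
Move this pair through orbits of the involution at $a$, and hold fixed all other edges that meet $Z$.
The equations on $Z$ remain true.
All but one of the equations on $G-Z$ can be restored by adjusting the edges of a spanning tree of $G-Z$, so the motion stays in the common manifold.
Only the factor at $a$ in (\ref{balance}) can vary.
It is a constant multiple of $(x_2^2-x_3^2)/(x_3^2-x_1^2)$, where $\pm x_3$ is the moving pair.
As $x_1^2\neq x_2^2$ this factor does vary, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
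All elementary trees are free by Section \ref{pascal}, so admissible trees are free by Proposition \ref{reduce}.
The last sentence of the theorem was shown in Section \ref{trees}.

Suppose $T$ is not admissible.
If a branch node has a branch ancestor at distance at least two, then $T$ contains $R_n$ for some $n\ge6$.
If not, either two branch nodes are siblings, or the parent of a branch node has at least three children.
So $T$ contains one of the following:
\begin{itemize}
\item[$S$:] the ring has two children, each carrying two leaves;
\item[$S'$:] the ring has three children, one of which carries two leaves.
\end{itemize}
By Corollary \ref{D}(iii) and Proposition \ref{Rn}, it is enough to show that $S$ and $S'$ are not free.

In $X(S)$ the neighbours of $\omega$ form a product of two octahedra, that is, a $6\times6$ array whose rows and columns are cells.
Of its entries, $25$ have the form $v_J$ and so lie in $D$.
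If $S$ were free, the twelve equations would have a $25$-dimensional manifold of solutions through (\ref{ambient}).
This contradicts Lemma \ref{graph} for $G=K_{6,6}$, with $Z$ a 4-cycle through two non-opposite columns.

The graph $S'$ is $\tilde D_5$.
Its group is generated by the reflections of $\mathbb R^5$ in the hyperplanes $x_a\pm x_b\in2\mathbb Z$, and $X$ is the set of integer points with exactly two odd coordinates.
The neighbours of a vertex are reached by adding $\pm e_a\pm e_b$, where $x_a$ is odd and $x_b$ is even.
They form the product of a square and an octahedron.
The cells through the vertex correspond to the squares
\begin{equation}\label{squares}
\text{square}\times\text{point},\qquad\text{edge}\times\text{edge},\qquad\text{point}\times\text{equator}.
\end{equation}
The lower end of an edge is the end nearer to an interior point of the fundamental alcove.
Number the coordinates $0,\dots,4$.
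After applying an element of $W$, we may take that point to be $e_0-\eta$, with $\eta$ small and generic.

For signed indices $a,b$ with distinct absolute values in $\{1,\dots,4\}$, put $g_{ab}=e_0+2e_a+e_b$.
These $48$ vertices lie at squared distance $5$ from $e_0$.
Their distances from $e_0-\eta$ are ordered by $2\eta_a+\eta_b$, where $\eta_a=(\eta,e_a)$.
Let $c,d$ be the two remaining coordinates.
The steps from $g_{ab}$ that do not increase the distance from $e_0$ are
\[
-e_a\pm e_0,\quad -e_a\pm e_b,\quad -e_b\pm e_c,\quad -e_b\pm e_d.
\]
By (\ref{squares}), only two cells can have top $g_{ab}$.
One consists of $g_{ab}$, $g_{ba}$ and four vertices strictly nearer to $e_0$.
The other consists of the six vertices $g_{ab'}$ with the same first index.

Hence $g_{ab}\in D$ exactly when $\eta_a<\eta_b$ and $b$ does not maximise $\eta$ among the indices other than $a,\bar a$.
The first condition leaves $24$ vertices.
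The second removes one for each $a$ other than the index with largest $\eta_a$, and so leaves $17$.

If $S'$ were free, we could vary these $17$ values in (\ref{ambient}) while fixing the rest of $D$, and hence fixing all vertices strictly nearer to $e_0$.
The first cell then relates the values at $g_{ab}$ and $g_{ba}$ by a fixed M\"obius transformation, and the second imposes (\ref{mr}) at each of the eight indices $a$.
This contradicts Lemma \ref{graph} for $G=K_{2,2,2,2}$, with $Z$ a triangle.
\end{proof}

For example, a ringed diagram $D_n$ or $E_n$ is free exactly when the ring is at an end, at the trivalent node, or next to the trivalent node.
The diagram $\tilde D_4$ is free for every position of the ring, which gives the two regular honeycombs $\{3,3,4,3\}$ and $\{3,4,3,3\}$.
Inadmissible trees still carry figures, such as (\ref{ambient}), but their values on $D$ are constrained.

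\begin{remark}
The existence statement holds over any field, with indeterminates on $D$.
The recursion gives each $Y_v$ homogeneous coordinates that are polynomials over $\mathbb Z$, so the determinant equations are identities over $\mathbb Z$.
The figure (\ref{ambient}), with indeterminate $z_s$, shows that the points remain defined and distinct in every characteristic.
\end{remark}

\section{Birational group}\label{group}

\begin{prop}\label{generators}
If $T$ is admissible, then $w:Y_v\mapsto Y_{wv}$ defines a faithful action of $W$ on the field of rational functions in the variables of $D$.

If in addition no node has more than two children, then $D$ consists of the $v_J$, with $J$ a rooted subtree.
A generator $s$ acts on the corresponding variables $y_J$ as follows.
\begin{itemize}
\item[(i)] If $s\in J$ has no child in $J$, then $y_J\leftrightarrow y_{J\setminus s}$.
\item[(ii)] If $s\in J$ has two children in $J$, write $J=J_0\sqcup\{s\}\sqcup B\sqcup B'$, where $B,B'$ are the parts of $J$ that start at these children. Then
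\[
y_J\mapsto F(y_{J_0};\,y_{J_0\cup s},y_J;\,y_{J\setminus B},y_{J\setminus B'}).
\]
\end{itemize}
The other variables are fixed.
\end{prop}

\begin{proof}
The polynomial relations among the $Y_v$ are those satisfied by all figures with finite values.
They are therefore invariant under $W$, and the action is defined.
It is faithful because the $Y_v$ are distinct and $W$ acts faithfully on $X$.

Evaluating $(v_J,\alpha_s)$ gives (i) and the last sentence, and shows that $sv_J=v_J+\alpha_s$ in case (ii).
The six vertices in (ii) form a cell.
To see this, take the fork $K$ branching at $s$, and apply to $O_K$ the nodes of $J\setminus K$, each after its parent.
The field generated by the $y_J$ is thus stable under $W$ and contains $Y_\omega$, so it contains every $Y_v$.
The variables of $D$ are independent, so with Corollary \ref{D}(ii) we conclude that $D=\{v_J\}$.
\end{proof}

In particular, let $a$ have $k$ ancestors and carry an arm of length $j$, and let its other child $b$ carry arms of lengths $i_1$ and $i_2$.
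We obtain an explicit four-parameter family of groups acting on
\begin{equation}\label{count}
k+1+(j+1)\bigl[1+(i_1+1)(i_2+1)\bigr]
\end{equation}
variables.
The generalised Coble group of \cite{A15,A17} is the boundary case $i_2=0$.

\section{Elliptic solution}\label{elliptic}
An affine diagram ringed at its extending node has the root lattice as its set of vertices.
Take the $E_7$ lattice in the form
\[
Q_7=\{v\in\mathbb Z^8\cup(\mathbb Z+\tfrac12)^8:\ v_1+\dots+v_8=0\}.
\]
Its Weyl group is generated by $S_8$ and the reflection in $\rho=\frac12(1,1,1,1,-1,-1,-1,-1)$.
Table \ref{lattices} lists the sublattices that we need.
Their cells are regular octahedra whose edges are roots of $E_7$.

\begin{table}[h]
\begin{center}
\begin{tabular}{llll}
&Type&Equations in $Q_7$&Tessellation\\
\hline
$Q_7$&$E_7$&&$3_{3,1}$\\
$Q_6$&$E_6$&$v_6=-v_8$&$2_{2,2}$\\
$Q_5$&$D_5$&$v_5=v_6=-v_8$&demicubic honeycomb\\
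$Q_4$&$D_4$&$v_5=v_6=-v_7=-v_8$&$\{3,3,4,3\}$
\end{tabular}
\end{center}
\caption{Four admissible tessellations with twelve parameters.}
\label{lattices}
\end{table}

In each case $|D|=12$.
For $Q_5$, $Q_6$ and $Q_7$ this follows from Proposition \ref{generators}.
For $Q_4$, use the simple roots as coordinates $z_0,\dots,z_3$, with $z_0$ central, so that $\alpha_o=1-2z_0-z_1-z_2-z_3$.
By Corollary \ref{D}(i), $D$ corresponds to the alcoves in the region
\[
z_0,\dots,z_3>0,\qquad z_0+z_a<1\quad(a=1,2,3).
\]
The region has volume $1/4$ and an alcove has volume $1/48$.

Put $\ee(x)=e^{2\pi\mathrm ix}$, $p=\ee(\tau)$ and $q=\ee(\delta)$, with $\tau,\delta$ in the upper half-plane.
A double sign denotes a product over both choices.
Spiridonov's integral is the meromorphic continuation from $|t_a|<1$ of
\[
V(t)=\frac{(p;p)_\infty(q;q)_\infty}{4\pi\mathrm i}\oint_{|z|=1}\frac{\prod_{a=1}^8\Gamma(t_az^{\pm1})}{\Gamma(z^{\pm2})}\frac{dz}z,
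\qquad
\Gamma(z)=\prod_{m,n\ge0}\frac{1-p^{m+1}q^{n+1}/z}{1-p^mq^nz}.
\]
On the hyperplane $u_1+\dots+u_8=2\tau+2\delta$ define
\[
U(u)=\ee\Bigl(\sum_{a=1}^8\phi(u_a)\Bigr)V\bigl(\ee(u_1),\dots,\ee(u_8)\bigr),
\qquad
\phi(x)=\frac{\bigl(x-\frac{\tau+\delta}2\bigr)^3}{3\tau\delta}.
\]
We assume throughout that $1,\tau,\delta,u_1,\dots,u_7$ are linearly independent over $\mathbb Q$.

\begin{thm}\label{solution}
For every M\"obius transformation $M$, the formula
\begin{equation}\label{sol}
y_v=M\left(\frac{U(u+\delta v+\tau(e_2-e_1))}{U(u+\delta v)}\right)
\end{equation}
defines a figure on $Q_7$.
For $n=4,5,6,7$, a generic figure on $Q_n$ has the form (\ref{sol}).
In particular, a generic figure on $Q_4$, $Q_5$ or $Q_6$ extends to $Q_7$.
\end{thm}

Let
\[
[x]=\ee\Bigl(\frac{x^2}{2\tau}-\frac x2\Bigr)\,(\ee(x);p)_\infty\,(p\,\ee(-x);p)_\infty.
\]
This odd function is the sigma function of $\mathbb Z+\tau\mathbb Z$ up to a Gaussian factor, and $[x+\tau]=-[x]$.
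For $v,\lambda\in Q_7$ put
\[
\psi_v(u,\lambda)=\bigl(U(u+\delta v),\,U(u+\delta v+\tau\lambda)\bigr)\in\mathbb C^2.
\]
The properties that we need are derived from known identities in Appendix \ref{app}.

\begin{lemma}\label{integral}
\begin{itemize}
\item[(i)] Let $x+e_1\in Q_7$ and $\xi=u+\delta x$. There is a number $\Delta_x$ such that $\psi_{x+e_a}\wedge\psi_{x+e_b}=\Delta_x[\xi_a\pm\xi_b]$ for all $a,b$.
\item[(ii)] For $w\in W(E_7)$, the vector $\psi_v(u,\lambda)$ is a non-zero multiple of $\psi_{wv}(wu,w\lambda)\,\mathrm{diag}(1,c)$, where $c\ne0$ does not depend on $v$.
\item[(iii)] If $\lambda=e_2-e_1$, then $\psi_0\wedge\psi_\lambda\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{solution}]
The subsystems $A_2$ of $E_7$ are all conjugate, as are the subsystems $A_3$ \cite{Ca}, and $-1\in W(E_7)$.
So a triangle, tetrahedron or octahedron whose edges are roots can be carried by $W(E_7)$ to one of the forms
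\[
\{x+e_a\}_{a\le3},\qquad\{x+e_a\}_{a\le4},\qquad\{x+e_a+e_b\}_{a<b\le4}.
\]
Lemma \ref{integral}(ii) allows us to calculate in these positions.

\emph{The formula defines a figure.}
The brackets in Lemma \ref{integral}(i) are non-zero for $a\ne b$, so the three wedge products on a triangle vanish together or not at all.
Any two edges of $Q_7$ are joined by a chain of triangles.
By (iii), every $\psi_v$ is therefore non-zero, and adjacent vertices have distinct values.
On the standard octahedron, write the differences in the multi-ratio (\ref{mr}) as wedge products.
By (i), its numerator and denominator both become
\[
\Delta_{x+e_2}\Delta_{x+e_3}\Delta_{x+e_4}\,[\xi_1\pm\xi_2][\xi_1\pm\xi_3][\xi_1\pm\xi_4],\qquad\xi=u+\delta x.
\]

\emph{The dependence on the parameters is algebraic.}
Let $\mathcal P$ be the irreducible nine-dimensional variety of elliptic curves $E$ in Legendre form with eight points $\delta,u_1,\dots,u_7$.
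Let $\mathcal P^\circ$ be the subset on which the points are independent over $\mathbb Z$.
Its complement is a countable union of proper subvarieties.
Each point of $\mathcal P^\circ$ lifts to parameters satisfying our assumptions, with $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$.

By (i), the cross-ratio of (\ref{sol}) on a tetrahedron is
\begin{equation}\label{cr}
\frac{[\xi_1\pm\xi_2][\xi_3\pm\xi_4]}{[\xi_1\pm\xi_3][\xi_2\pm\xi_4]},\qquad\xi=wu+\delta x,
\end{equation}
which is the cross-ratio of $\wp(\xi_1),\dots,\wp(\xi_4)$.
The integer span of $\tau$, $\delta$ and the $u_a\pm u_b$ is invariant under $W(E_7)$, and contains the $\xi_a\pm\xi_b$.
These last determine the $\xi_a$ up to a common half-period, which does not affect the cross-ratio.
So (\ref{cr}) is a rational function on $\mathcal P$.

The three lowest vertices of $D(Q_7)$ form a tetrahedron with each of the other nine.
It follows that if any triangle is normalised to $\infty,0,1$, then all values of (\ref{sol}) are rational functions on $\mathcal P$, defined on $\mathcal P^\circ$.
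Normalise the three lowest vertices of $D(Q_n)$ in this way.
The other nine give a rational map
\[
\Phi_n:\mathcal P\dashrightarrow(\mathbb P^1)^9.
\]

\emph{The fibres of $\Phi_n$ in $\mathcal P^\circ$ are finite.}
The value of $\Phi_n$ determines the figure on $Q_n$ up to a M\"obius transformation, and so determines all cross-ratios in $Q_4$.
Consider the tetrahedra $\{x+e_a\}_{a\le4}\subset Q_4$ with
\[
x=-e_1+\tfrac m2(1,1,-1,-1,1,1,-1,-1),\qquad m\in\mathbb Z.
\]
With $\xi=u-\delta e_1$, put $\zeta_0=\frac12(\xi_1+\xi_2+\xi_3+\xi_4)$ and $\zeta_a=\xi_1+\xi_{a+1}-\zeta_0$ for $a=1,2,3$.
The cross-ratio (\ref{cr}) of the $m$th tetrahedron is
\[
\chi_m=\frac{[\zeta_0\pm(\zeta_1+m\delta)][\zeta_2\pm\zeta_3]}{[\zeta_0\pm\zeta_2][(\zeta_1+m\delta)\pm\zeta_3]}=f(\zeta_1+m\delta),
\]
where $f$ is the even elliptic function of order two that takes the values $0,1,\infty$ at $\zeta_0,\zeta_2,\zeta_3$.

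As $\delta$ is not a torsion point, the Zariski closure of the points $(\chi_m,\chi_{m+1})$ is the birational image of $E$ under $z\mapsto(f(z),f(z+\delta))$.
The figure thus determines the curve $E$ together with these two functions.
The origin is a ramification point of the first, and $-\delta$ is one of the second.
The $\zeta_a$ lie in known fibres of $f$.
So there are finitely many possibilities for $E$, for $\delta$, and for the points $(u,\alpha)\in E$ with $\alpha=\rho$ or $\alpha=e_a-e_b$, $a,b\le4$.

By Lemma \ref{integral}(ii) the same holds for the images of these roots under the stabiliser of $Q_4$ in $W(E_7)$.
The images include all roots of $Q_4$.
Moreover $Q_4$ is the orthogonal complement of $\rho$, $e_5-e_6$ and $e_7-e_8$, and the roots
\[
-\rho,\quad e_4-e_5,\quad e_5-e_6,\quad e_6-e_7,\quad e_7-e_8
\]
form a chain of type $A_5$.
Its Weyl group has a subgroup that permutes the first, third and fifth roots transitively, and so preserves $Q_4$.
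The images therefore include these three roots too, and span $Q_7\otimes\mathbb Q$.
Since $\sum u_a=2\delta$ on $E$, there are finitely many possibilities for $u$.

\emph{Conclusion.}
A fibre component of positive dimension through a point of $\mathcal P^\circ$ would contain uncountably many points of $\mathcal P^\circ$.
So $\Phi_n$ is generically finite, and hence dominant.
The image of $\mathcal P^\circ$ then contains the complement of countably many proper subvarieties of $(\mathbb P^1)^9$.
The three normalised values are restored by $M$.
\end{proof}

\begin{remark}
The proof for $Q_4$ uses the count $|D|=12$, but not Proposition \ref{Rn}.
It therefore confirms the freeness of $\{3,3,4,3\}$ by a second route.
\end{remark}

\appendix
\section{Proof of Lemma \ref{integral}}\label{app}
We use three known facts.
First, $V$ has poles only where some $t_at_b$ lies in $p^{\mathbb Z}q^{\mathbb Z}$ \cite{Ra}, so the $\psi_v$ are finite.
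Second \cite{Sp,Ra}, if $\sum u_a=2\tau+2\delta$, $t=\ee(u)$, and $u'$ is the reflection of $u$ in $\rho$, then
\begin{equation}\label{trafo}
V(\ee(u))=V(\ee(u'))\,{\prod}'\,\Gamma(t_at_b).
\end{equation}
Here and below, a prime on a sum or product restricts it to the twelve pairs $a<b$ contained in $\{1,\dots,4\}$ or in $\{5,\dots,8\}$.
Third \cite[Section 2]{RS}, if $t_1\cdots t_8=pq$, then, displaying only the first two arguments,
\begin{equation}\label{cas}
V(pqt_1,t_2)V(t_1,pqt_2)-\frac{V(qt_1,pt_2)V(pt_1,qt_2)}{t_1^2t_2^2}
=\frac{\prod_{a<b}\Gamma(t_at_b)}{\Gamma(t_1^{\pm1}t_2^{\pm1})}.
\end{equation}
We also use $\Gamma(qz)=(z;p)_\infty(p/z;p)_\infty\Gamma(z)$ and
\begin{equation}\label{dphi}
\phi(x+\delta)-\phi(x)=x^2/\tau-x+\text{const}.
\end{equation}

(i) Put $z=\ee(\zeta)$.
Increasing $\xi_a$ by $\delta$ multiplies the integrand of $U$ by $[\xi_a\pm\zeta]$ and by a factor independent of $a$.
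The three-term identity for the sigma function gives the contiguity relation
\[
[\xi_b\pm\xi_c]U(\xi+\delta e_a)+[\xi_c\pm\xi_a]U(\xi+\delta e_b)+[\xi_a\pm\xi_b]U(\xi+\delta e_c)=0,
\]
first where all $|\ee(\xi_a)|<1$, and then by continuation.
Replacing $\xi$ by $\xi+\tau\lambda$ multiplies all three coefficients by $(-1)^{2\lambda_1}$.
So both components of $\psi$ satisfy the same relation.
Taking its wedge product with $\psi_{x+e_a}$ shows that $\psi_{x+e_a}\wedge\psi_{x+e_b}/[\xi_a\pm\xi_b]$, which is symmetric in $a,b$, does not depend on $b$.
This proves (i).

(ii) The function $U$ is symmetric, so it suffices to treat the reflection in $\rho$.
Put $s_a=u_a-(\tau+\delta)/4$.
Then $\sum s_a=0$, and so $\sum_{a<b}(s_a+s_b)^3=4\sum s_a^3$.
The reflection permutes the twelve primed sums $s_a+s_b$ with a change of sign, fixes the other sixteen, and preserves $\sum s_a^2$.
Hence
\[
\sum\phi(u_a)-\sum\phi(u'_a)=\tfrac12\,{\sum}'\phi(u_a+u_b).
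\]
With $\gamma(x)=\ee(\phi(x)/2)\Gamma(\ee(x))$, equation (\ref{trafo}) becomes
\[
U(u)=G(u)U(u'),\qquad G(u)={\prod}'\gamma(u_a+u_b).
\]
By (\ref{dphi}), $\gamma(x+\delta)/\gamma(x)$ is a constant multiple of $[x]$, so it changes sign under $x\mapsto x+\tau$.
Replacing $u$ by $u+\delta v$ therefore multiplies $G(u+\tau\lambda)/G(u)$ by $-1$ raised to the power
\[
{\sum}'(\lambda_a+\lambda_b)(v_a+v_b)=2(\lambda,v)+2(\lambda,\rho)(v,\rho).
\]
This exponent is even, which proves (ii) with $c=G(u+\tau\lambda)/G(u)$.
The values of $G$ involved are finite and non-zero by the independence assumption.

(iii) By (\ref{dphi}), $\phi(x+\tau+\delta)+\phi(x)-\phi(x+\tau)-\phi(x+\delta)=2x$.
So $\psi_0\wedge\psi_\lambda$ is an exponential times the left-hand side of (\ref{cas}), evaluated at $t=\ee(u-(\tau+\delta)e_1)$.
The right-hand side is non-zero by the independence assumption. \qed

\end{document}
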